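\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Fourier decay of multiplicative convolutions]{An elementary proof of Fourier decay for multiplicative convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

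\begin{abstract}
Orponen, de Saxc\'e and Shmerkin showed that if probability measures $\mu_1,\dots,\mu_n$ on $[-1,1]$ have finite energies with exponents summing to more than $1$, then their multiplicative convolution has power Fourier decay. We give a short proof of their theorem in its full discretised form. It needs no sum-product, Furstenberg set or radial projection theorem. The only results quoted are the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain \cite{Bo10} proved in 2010 that the $n$-fold multiplicative convolution of an $s$-dimensional Frostman measure on $[-1,1]$ has power Fourier decay when $n$ is large in terms of $s$. He suggested that $ns>1$ should be enough, and this was confirmed by Orponen, de Saxc\'e and Shmerkin \cite[Theorem 1.5]{OdSS}. To state their result, fix a smooth function $P$ with $\mathbf 1_{[-1/2,1/2]}\le P\le \mathbf 1_{[-1,1]}$, put $P_\delta=\delta^{-1}P(\cdot/\delta)$, and write
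\[
I_s(\mu)=\iint |x-y|^{-s}\,d\mu(x)\,d\mu(y),\qquad I_s^\delta(\mu)=I_s(\mu*P_\delta).
\]

\begin{thm}[Orponen--de Saxc\'e--Shmerkin]\label{main}
Let $n\ge2$ and $s_1,\dots,s_n\in(0,1]$, with $s_1+\dots+s_n>1$. There are $\delta_0,\epsilon,\tau\in(0,1]$, depending only on $s_1,\dots,s_n$, with the following property. If $\delta\in(0,\delta_0]$, and $\mu_1,\dots,\mu_n$ are Borel probability measures on $[-1,1]$ with $I_{s_j}^\delta(\mu_j)\le\delta^{-\epsilon}$ for all $j$, then
\[
\left|\int e^{-2\pi i\xi x_1\cdots x_n}\,d\mu_1(x_1)\cdots d\mu_n(x_n)\right|\le|\xi|^{-\tau},\qquad \delta^{-1}\le|\xi|\le2\delta^{-1}.
\]
\end{thm}

The proof in \cite{OdSS} is the last link in a long chain. It uses an expansion estimate of Orponen and Shmerkin \cite{OS26}, which is deduced from the radial projection theorem of Orponen, Shmerkin and Wang \cite{OSW}. That theorem rests on the Furstenberg set estimate of \cite{OS23}, and the latter on Bourgain's projection theorem \cite{Bo10}. O'Regan, Shmerkin and Wang \cite{ORSW} have found a short proof of Bourgain's projection theorem, but we know of no earlier proof of Theorem \ref{main} which bypasses the other links.

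The purpose of this note is to prove Theorem \ref{main} without any part of this chain. We quote only two textbook facts about finite subsets of abelian groups, combined in Lemma \ref{bsg}. Like \cite{OdSS}, we do not compute $\tau$. The second theorem of that paper, which gives an explicit exponent for longer products, is not considered here.

Several ingredients are borrowed. The induction, in which two factors are merged into one until only two remain, comes from Bourgain's work on prime fields \cite{Bo09} and from \cite{OdSS}. Projecting along a ratio of differences, or along a slope just outside the set of such ratios, goes back to \cite{BKT,GK}. Guth, Katz and Zahl \cite{GKZ} adapted this to discretised sets, by separating a dense case from a gap case. The averaging over slopes is Kaufman's proof \cite{Ka} of Marstrand's theorem, a theorem applied to sum-product questions in \cite{EM,ORSW}. Mediants of nearby slopes appear in Solymosi's sum-product estimate \cite{So}. Lemma \ref{structure} is a variation on familiar uses of the Balog--Szemer\'edi--Gowers theorem; compare \cite{BG,BGK} and \cite[\S2.6]{TV}. What we believe to be new is the gap argument in Proposition \ref{projection}, which reaches the sharp exponent, and the observation that the single slope it provides is enough for Theorem \ref{main}.

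\subsection*{Notation}
We write $e(x)=e^{-2\pi ix}$. The symbol $|\cdot|$ also denotes the cardinality of a finite set and the length of an interval. For $b\in\R$ and $k\in\N$, we put $bA=\{ba:a\in A\}$ and
\[
\gen Ak=(A-A)+\dots+(A-A)\qquad(k\text{ summands}).
\]

It is convenient to use random variables, and to regularise the kernel instead of the measure. If $X$ has law $\mu$, and $X'$ is an independent copy of $X$, let
\[
J_s^\delta(X)=J_s^\delta(\mu)=\E\,(\delta+|X-X'|)^{-s},\qquad s\in(0,1].
\]
For probability measures $\mu,\nu$, and for $c,\delta,\Delta>0$,
\begin{gather}
J_s^\delta(X)\le\max\{1,\Delta/\delta\}\,J_s^\Delta(X),\qquad J_s^\delta(X/c)\le\max\{1,c\}\,J_s^\delta(X),\label{scale}\\
J_s^\delta(\nu)\le K^2J_s^\delta(\mu)\ \text{ if }\nu\le K\mu,\qquad J_s^\delta(\mu*\nu)\le J_s^\delta(\mu).\label{inherit}
\end{gather}
The first three inequalities are immediate. For the last, note that
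\[
(\delta+|x|)^{-s}=\frac1{\Gamma(s)}\int_0^\infty y^{s-1}e^{-\delta y}e^{-y|x|}\,dy,
\]
and that $x\mapsto e^{-y|x|}$ is the Fourier transform of a positive measure. Hence $J_s^\delta(\mu)=\int|\hat\mu|^2\,d\omega$ for a positive measure $\omega$ independent of $\mu$.

We shall prove Theorem \ref{main} in the following form.

\begin{thm}\label{mainJ}
Let $n\ge2$ and $s_1,\dots,s_n\in(0,1]$, with $s_1+\dots+s_n>1$. There is $\epsilon\in(0,1)$ such that if $\delta\in(0,\epsilon]$, and $X_1,\dots,X_n$ are independent random variables in $[-1,1]$ with $J_{s_j}^\delta(X_j)\le\delta^{-\epsilon}$ for all $j$, then
\[
|\E\,e(X_1\cdots X_n/\delta)|\le\delta^\epsilon.
\]
\end{thm}

To deduce Theorem \ref{main}, assume $\xi>0$ by conjugation. Since $P_\delta$ is supported in $[-\delta,\delta]$ and has integral at least $1$, we have $I_s^\delta(\mu)\ge J_s^{2\delta}(\mu)\ge\frac14J_s^{1/\xi}(\mu)$. So, if $I_{s_j}^\delta(\mu_j)\le\delta^{-\epsilon/2}$ and $\delta$ is small, Theorem \ref{mainJ} applies at scale $1/\xi$ and gives the bound $\xi^{-\epsilon}$.

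\subsection*{Sketch of proof}
The case $n=2$ is a classical $L^2$ estimate (Section \ref{s:base}). For $n\ge3$, put $W=X_3\cdots X_n$ and $\phi(x)=\E\,e(xW/\delta)$, and suppose that $|\E\,\phi(X_1X_2)|$ is large. We want to replace $X_1X_2$ by a variable of dimension $s_1+s_2$, and so contradict the case $n-1$.

Taking repeated differences, we may arrange that $X_1$ and $X_2$ are uniform on sets $A$ and $B$ of small doubling. We also find a third set $C$ of small doubling, on which $\phi$ is large, and a translate of which captures many of the products $ab$. After discarding unpopular elements of $A$ and $B$, the set $vA-uB$ is covered at scale $\delta$ by few translates of a sumset of $C$, for \emph{every} $u\in\gen Ak$ and $v\in\gen Bk$. This is done in Section \ref{s:induction}.

It is therefore enough to find \emph{one} such pair $(u,v)$ for which $X_1-\frac uvX_2$ has dimension $s_1+s_2$. This is much easier than treating typical pairs, as in \cite{OS26}, and is the subject of Section \ref{s:projection}. Most slopes are good in the sense of Lebesgue measure. We zoom in on good slopes for as long as the ratios $u/v$ look dense. Once they no longer do, a weighted mediant of two ratios falls well inside a gap, and there the energy is controlled by its local average.

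\section{The base case of two factors}\label{s:base}

For $n=2$, Theorem \ref{mainJ} follows at once from the next estimate. It is a form of \cite[Theorem 7]{Bo10}, and we prove it by Gallagher's large sieve argument \cite{Ga}.

\begin{proposition}[Bilinear estimate]\label{base}
Let $s,t,\delta\in(0,1]$, and let $X,Y$ be independent random variables in $[-1,1]$. Then, with an absolute implicit constant,
\[
|\E\,e(XY/\delta)|^2\lesssim\delta^{s+t-1}J_s^\delta(X)J_t^\delta(Y).
\]
\end{proposition}

\begin{proof}
Let $F(y)=\E\,e(Xy/\delta)$. Both $F$ and $\delta F'$ have the form $G(y)=\E[c(X)e(Xy/\delta)]$ with $|c|\le2\pi$. Expanding the square, any such function satisfies
\[
\int_{-2}^2|G|^2\lesssim\int_\R|G(y)|^2e^{-\pi y^2}\,dy\lesssim\E\,e^{-\pi(X-X')^2/\delta^2}\lesssim\delta^sJ_s^\delta(X).
\]
Cover $[-1,1]$ by disjoint intervals $I\subset[-2,2]$ of length $\delta$. The fundamental theorem of calculus gives $\sup_I|F|^2\lesssim\delta^{-1}\int_I(|F|^2+|\delta F'|^2)$. Moreover, $\sum_I\Prob(Y\in I)^2\le\Prob(|Y-Y'|\le\delta)\lesssim\delta^tJ_t^\delta(Y)$. By Cauchy--Schwarz,
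\[
|\E\,F(Y)|^2\le\sum_I\Prob(Y\in I)^2\cdot\sum_I\sup_I|F|^2\lesssim\delta^tJ_t^\delta(Y)\cdot\delta^{s-1}J_s^\delta(X).\qedhere
\]
\end{proof}

\section{Energy of projections along mediants}\label{s:projection}

The following proposition takes the place of the radial projection theorem.

\begin{proposition}[One good slope]\label{projection}
Let $s,t,\kappa>0$ with $s+t<1$. There is $k=k(\kappa)\in\N$ such that the following holds for all $\Delta\in(0,1)$. Let $X,Y$ be independent random variables with values in finite sets $A,B\subset\R$, each of diameter $1$. Then there are $u\in\gen Ak$ and $v\in\gen Bk$ with $0\le u\le v$ and $v\ge\Delta$, such that
\[
J_{s+t}^\Delta\bigl(X-\tfrac uvY\bigr)\lesssim\Delta^{-\kappa}J_s^\Delta(X)J_t^\Delta(Y).
\]
Here and in the proof, implicit constants depend only on $s,t,\kappa$.
\end{proposition}

\begin{proof}
Fix an integer $m\ge2/\kappa$, and put $T=2^{m+2}$. Write $\sigma=s+t$, $U=X-X'$ and $V=Y-Y'$, where $X,X',Y,Y'$ are independent. Define
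\begin{gather*}
g(r)=J_\sigma^\Delta(X-rY)=\E\,(\Delta+|U-rV|)^{-\sigma},\qquad r\in[0,1],\\
R=\{u/v:\ u\in\gen AT,\ v\in\gen BT,\ v\ge\Delta\}.
\end{gather*}
The set $R$ is finite. We denote by $g_I$ the average of $g$ over an interval $I\subset[0,1]$.

\medskip
\noindent\underline{Step 1: Two properties of $g$.}
The integral $\int_0^1(\Delta+|U-rV|)^{-\sigma}\,dr$ is at most $\Delta^{-\sigma}$. It is $\lesssim|V|^{-\sigma}$ because $\sigma<1$, and it is $\lesssim|U|^{-\sigma}$ if $|U|\ge2|V|$. So it is always
\[
\lesssim\max\{\Delta,|U|,|V|\}^{-\sigma}\lesssim(\Delta+|U|)^{-s}(\Delta+|V|)^{-t},
\]
and taking expectations gives
\begin{equation}\label{average}
g_{[0,1]}\lesssim J_s^\Delta(X)J_t^\Delta(Y).
\end{equation}

Next, put $d(r)=\Delta+\dist(r,R)$. If $r,r'\in[0,1]$ and $|r-r'|\le d(r)$, then
\[
|r-r'||V|\le\Delta+|U-rV|.
\]
This is clear if $|V|<\Delta$, and otherwise it holds because $U/V\in R$ and $|V|\le1$. Thus $\Delta+|U-r'V|\le2(\Delta+|U-rV|)$, and so $g(r)\le2g(r')$. Averaging over those $r'\in I$ with $|r-r'|\le d(r)$, we get
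\begin{equation}\label{harnack}
g(r)\le2\max\{1,|I|/d(r)\}\,g_I,\qquad r\in I\subset[0,1].
\end{equation}

\medskip
\noindent\underline{Step 2: Choosing an interval.}
The \emph{children} of a closed interval are the $T$ closed intervals obtained by cutting it into equal parts. Call an interval \emph{full} if all its children meet $R$. Since $1\in A-A$ and $1\in B-B$, the set $R$ contains $i/T$ for $0\le i\le T$. Hence $I_0=[0,1]$ is full.

Suppose that a full interval $I_j$ has been chosen. If $|I_j|>\Delta$ and at least half of its children are full, let $I_{j+1}$ be a full child on which the average of $g$ is smallest, so that $g_{I_{j+1}}\le2g_{I_j}$. Otherwise stop, and put $I=I_j$. At that point $T^{j-1}\le\Delta^{-1}$, so
\[
g_I\le2^jg_{[0,1]}\le2\Delta^{-1/m}g_{[0,1]}.
\]
By \eqref{average} and \eqref{harnack}, it remains to find $u\in\gen Ak$ and $v\in\gen Bk$, with $v\ge\Delta$, such that
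\begin{equation}\label{goal}
r=u/v\in I\qquad\text{and}\qquad d(r)\gtrsim\Delta^{1/m}|I|.
\end{equation}
We take $k=(N+1)T$, where $N=2T^2+1$. If $|I|\le\Delta$, any $r\in R\cap I$ will do.

\medskip
\noindent\underline{Step 3: A mediant in a gap.}
If $|I|>\Delta$, then more than $T/2$ children of $I$ are not full. As $T/4>m$, we can select $m+1$ of them, no two adjacent. Each selected child $Q$ meets $R$, because $I$ is full, but has a child disjoint from $R$. Let $\theta_Q$ be a point of $R\cap Q$ nearest to that child. Then $\theta_Q$ is an endpoint of a \emph{gap}, by which we mean an open subinterval of $I\setminus R$ of length at least $|I|/T^2$.

Write each $\theta_Q$ as a fraction, as in the definition of $R$. The $m+1$ denominators lie in $[\Delta,T]$. Consequently two of these points, say $\theta_1=u_1/v_1$ and $\theta_2=u_2/v_2$, satisfy
\[
(\Delta/T)^{1/m}\le v_2/v_1\le1\qquad\text{and}\qquad|I|/T\le|\theta_2-\theta_1|\le|I|.
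\]
Consider the weighted mediants
\[
r_\pm=\frac{Nu_1\pm u_2}{Nv_1\pm v_2}=\theta_1\pm\frac{v_2}{Nv_1\pm v_2}\,(\theta_2-\theta_1).
\]
Their numerators lie in $\gen Ak$, and their denominators lie in $\gen Bk$ and are at least $\Delta$. The points $r_+$ and $r_-$ are on opposite sides of $\theta_1$, and
\[
\Delta^{1/m}|I|\lesssim|r_\pm-\theta_1|\le\frac{|I|}{N-1}=\frac{|I|}{2T^2}.
\]
So one of them, call it $r$, lies in the gap at $\theta_1$, within the half adjacent to $\theta_1$. Then $r\in I$ and $\dist(r,R)=|r-\theta_1|$, which proves \eqref{goal}.
\end{proof}

\section{The induction on the number of factors}\label{s:induction}

The induction step will be proved by contradiction. Accordingly, in this section $\delta$ runs through a sequence tending to $0$, and all objects may depend on $\delta$ unless they are called fixed. We write $F\lessapprox G$ if, for every fixed $\eta>0$, we have $F\le\delta^{-\eta}G$ for all sufficiently small $\delta$ in the sequence. We write $F\approx G$ if $F\lessapprox G\lessapprox F$. Such bounds are understood to be uniform over the elements of a set, or the values of a random variable.

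If $X,W$ are independent and $\phi(x)=\E\,e(xW/\delta)$, then Cauchy--Schwarz gives
\begin{equation}\label{cs}
\E\,\phi(X-X')=\E_W\bigl|\E_X\,e(XW/\delta)\bigr|^2\ge|\E\,\phi(X)|^2.
\end{equation}

\subsection{Passing to sets of small doubling}

Here is the input from additive combinatorics.

\begin{lemma}[Balog--Szemer\'edi--Gowers, Pl\"unnecke--Ruzsa]\label{bsg}
Let $D,S$ be non-empty finite subsets of an abelian group, and let $K\ge2$. Suppose that $|S|\le K|D|$, and that $x-y\in S$ for at least $|D|^2/K$ pairs $(x,y)\in D^2$. Then there is $A\subset D$ with $|A|\ge K^{-O(1)}|D|$ and $|\gen Ak|\le K^{O(k)}|A|$ for all $k\ge1$. The implicit constants are absolute.
\end{lemma}

Indeed, \cite[Theorem 2.29]{TV} gives $A\subset D$ and $B\subset-D$, of cardinality at least $K^{-O(1)}|D|$, such that $|A+B|\le L|B|$ with $L=K^{O(1)}$. The Pl\"unnecke--Ruzsa inequality \cite[\S6.5]{TV} then gives $|\gen Ak|\le L^{2k}|B|$.

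We use it to replace any one factor of a large exponential sum by a set of small doubling.

\begin{lemma}\label{structure}
Let $X,W$ be independent real random variables with $|X|,|W|\lessapprox1$. Put $\phi(x)=\E\,e(xW/\delta)$, and assume that $|\E\,\phi(X)|\gtrapprox1$. Then there are $\gamma\approx\delta$ and a non-empty finite set $A\subset\gamma\Z$ such that:
\begin{itemize}
\item[(a)] $|a|\lessapprox1$ and $\re\phi(a)\gtrapprox1$ for all $a\in A$;
\item[(b)] $|\gen Ak|\lessapprox|A|$ for every fixed $k$;
\item[(c)] if $X_A$ is uniform on $A$, then $J_s^\delta(X_A)\lessapprox J_s^\delta(X)$ for all $s\in(0,1]$;
\item[(d)] $\Prob(\dist(X+x,A)\le\delta)\gtrapprox1$ for some $x\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $K\approx1$ such that $K\ge\log(1/\delta)$, $|X|,|W|\le K/2$, and $|\E\,\phi(X)|\ge2/K$. Put $\gamma=\delta/(4K^2)$, and let $\mu_0$ be the law of $X$ rounded down to $\gamma\Z$. Then $J_s^\delta(\mu_0)\le2J_s^\delta(X)$. Since $\phi$ is $(\pi K/\delta)$-Lipschitz, we also have $|\int\phi\,d\mu_0|\ge1/K$.

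Let $K_i=K^{4^i}$. We construct sets $A_i\subset\gamma\Z\cap[-K_i,K_i]$, $i\ge1$, with uniform probability measures $\mu_i$, such that
\begin{equation}\label{iterate}
\re\phi\ge1/K_{i+1}\ \text{ on }A_{i+1}\qquad\text{and}\qquad\mu_{i+1}\le K_{i+1}\nu_i,\qquad i\ge0,
\end{equation}
where $\nu_i$ is the law of the difference of two independent samples from $\mu_i$.

Suppose that $\mu_i$ has been defined. Then $|\int\phi\,d\mu_i|\ge1/K_i$, so \eqref{cs} shows that the set $H=\{\re\phi\ge\frac12K_i^{-2}\}$ has $\nu_i(H)\ge\frac12K_i^{-2}$. The measure $\nu_i$ has at most $5K_i/\gamma$ atoms, so those of mass less than $\gamma/(20K_i^3)$ have total mass at most $\frac14K_i^{-2}$. The remaining atoms in $H$ fall into $O(\log(K_i/\gamma))=O(K_i)$ classes, in each of which the masses agree up to a factor of $2$. Let $A_{i+1}$ be the class of largest total mass. Then $\nu_i(A_{i+1})\gtrsim K_i^{-3}$, so $\mu_{i+1}\lesssim K_i^3\nu_i$, and \eqref{iterate} holds for small $\delta$.

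Since $K_{i+1}\cdot K_i^4=K_{i+1}^2$, it follows from \eqref{iterate} by induction that
\begin{equation}\label{dominate}
\mu_i\le K_i^2\,(\mu_0*\lambda_i)\qquad\text{for some probability measure }\lambda_i.
\end{equation}

Now let $M=M(\delta)\in\N$ tend to infinity so slowly that $K_M\approx1$. For small $\delta$ we have $|A_M|\le\delta^{-2}$, so there is $1\le i<M$ with
\[
|A_{i+1}|\le\delta^{-2/(M-1)}|A_i|\lessapprox|A_i|.
\]
By \eqref{iterate}, the proportion of pairs in $A_i^2$ whose difference lies in $A_{i+1}$ is $\nu_i(A_{i+1})\ge1/K_M$. Lemma \ref{bsg} therefore provides $A\subset A_i$ with $|A|\gtrapprox|A_i|$ which satisfies (b). Property (a) is inherited from $A_i$. By \eqref{dominate}, the law of $X_A$ is at most $L\,(\mu_0*\lambda_i)$ for some $L\approx1$. Together with \eqref{inherit}, this gives (c). It also gives $\int\mu_0(A-x)\,d\lambda_i(x)\ge1/L$, and hence (d).
\end{proof}

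\subsection{Proof of Theorem \ref{mainJ}}

The case $n=2$ follows from Proposition \ref{base}. Let $n\ge3$, assume the theorem for $n-1$ factors, and suppose that it fails for some fixed $s_1,\dots,s_n$. Taking counterexamples with $\epsilon\to0$, we obtain a sequence $\delta\to0$ and independent random variables $X_1,\dots,X_n$ in $[-1,1]$ such that
\[
J_{s_j}^\delta(X_j)\lessapprox1\quad(1\le j\le n)\qquad\text{and}\qquad|\E\,e(X_1\cdots X_n/\delta)|\gtrapprox1.
\]
Lowering an exponent increases the energy by a factor of at most $3$. As $s_3>0$, we may thus lower $s_1$ and $s_2$ so that $\sigma=s_1+s_2<1$, while keeping $\sigma+s_3+\dots+s_n>1$. From now on, $\epsilon$ is the fixed constant given by the induction hypothesis for the exponents $\sigma,s_3,\dots,s_n$. Put
\[
W=X_3\cdots X_n,\qquad\phi(x)=\E\,e(xW/\delta).
\]
Each newly sampled random variable below is independent of the earlier ones.

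\medskip
\noindent\underline{Step 1: Three sets of small doubling.}
Apply Lemma \ref{structure} to the pair $(X_1,X_2W)$, obtaining a set $A$. By (a), we have $|\E\,e(X_AX_2W/\delta)|\gtrapprox1$. So the lemma applies to $(X_2,X_AW)$, and gives a set $B$. For the same reason it then applies to $(X_AX_B,W)$, and gives a set $C$. All three sets satisfy (b), and
\[
J_{s_1}^\delta(X_A)\lessapprox1,\qquad J_{s_2}^\delta(X_B)\lessapprox1,\qquad\re\phi\gtrapprox1\ \text{ on }C.
\]
By (d), there is $x_0\in\R$ such that the graph
\[
G=\{(a,b)\in A\times B:\dist(ab+x_0,C)\le\delta\}
\]
has density $\beta=|G|/(|A||B|)\approx1$. Let $A_*$ be the set of $a\in A$ with at least $\beta|B|/2$ neighbours in $G$, and $B_*$ the set of $b\in B$ with at least $\beta|A|/2$ neighbours. Then $|A_*|\ge\beta|A|/2$ and $|B_*|\ge\beta|B|/2$.

\medskip
\noindent\underline{Step 2: Covering.}
Call a set \emph{controlled} if it is contained in $\gen C\ell+E$, where $\ell$ is fixed and $E$ is a union of $\lessapprox1$ intervals of length $\delta$. The sum and the difference of two controlled sets are controlled. We claim that, for every fixed $k$,
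\begin{equation}\label{controlled}
bA-aB\ \text{ is controlled whenever }a\in\gen{A_*}k\text{ and }b\in\gen{B_*}k.
\end{equation}
Since $(b\pm b')A\subset bA\pm b'A$, and the roles of $A$ and $B$ are symmetric, it suffices to show that $bA$ is controlled for $b\in B_*$.

We use Ruzsa's covering argument. Let $D\subset A$ be the set of neighbours of $b$, and let $F\subset A$ be maximal such that the sets $f-D$, $f\in F$, are disjoint. Then $|F|\le|A-A|/|D|\lessapprox1$, and $A\subset D-D+F$ by maximality. By the definition of $G$,
\[
bA\subset C-C+bF+[-2\delta,2\delta],
\]
which proves \eqref{controlled}.

\medskip
\noindent\underline{Step 3: Merging two factors.}
Let $p=\diam A_*$ and $q=\diam B_*$. By \eqref{inherit},
\[
(\delta+p)^{-s_1}\le J_{s_1}^\delta(X_{A_*})\lessapprox1,
\]
where $X_{A_*}$ is uniform on $A_*$. Together with (a), this shows that $p\approx1$. Likewise $q\approx1$. Let $X$ and $Y$ be uniform on $p^{-1}A_*$ and $q^{-1}B_*$, and put
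\[
\Delta=\delta^{1-\epsilon/2},\qquad\kappa=\epsilon^2/8.
\]
By \eqref{scale}, $J_{s_1}^\Delta(X)\lessapprox1$ and $J_{s_2}^\Delta(Y)\lessapprox1$. Proposition \ref{projection} gives a fixed $k$, and numbers $0\le u\le v$ with $pu\in\gen{A_*}k$, $qv\in\gen{B_*}k$ and $\Delta\le v\le k$, such that
\begin{equation}\label{Z}
Z=X-\tfrac uvY\qquad\text{satisfies}\qquad J_\sigma^\Delta(Z)\lessapprox\delta^{-\kappa}.
\end{equation}
Put $\rho=pqv$, so that $\Delta\lessapprox\rho\lessapprox1$. The variable $\rho Z=(qv)(pX)-(pu)(qY)$ takes values in the set $S=(qv)A-(pu)B$, which is controlled by \eqref{controlled}.

Recall that $C\subset\gamma\Z$ for some $\gamma\approx\delta$, and that $\phi$ is $(2\pi/\delta)$-Lipschitz. We can thus choose $h\approx\delta$, with $h\le\min\{\gamma,\delta\}$, such that $\re\phi\gtrapprox1$ on $\widetilde C=C+[0,h]$. By Fubini,
\[
\int_\R\Prob(\rho Z+x\in\widetilde C)\,dx=h|C|.
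\]
The integrand vanishes outside $\widetilde C-S$. This set is controlled, since $C$ lies in a translate of $C-C$, and so by (b) it has Lebesgue measure $\lessapprox\delta|C|$. Hence there is $x\in\R$ with $\Prob(\rho Z+x\in\widetilde C)\gtrapprox1$.

Let $Z_1,Z_2$ be independent samples from the law of $Z$ conditioned on this event, and set
\[
X_0=\frac{Z_1-Z_2}2,\qquad\delta_1=\frac\delta{2\rho}.
\]
The range of $Z$ has diameter at most $2$, so $|X_0|\le1$. Since $\re\E\,\phi(\rho Z_1+x)\gtrapprox1$, inequality \eqref{cs} yields
\begin{equation}\label{large}
\E\,e(X_0X_3\cdots X_n/\delta_1)=\E\,\phi(\rho Z_1-\rho Z_2)\gtrapprox1.
\end{equation}

\medskip
\noindent\underline{Step 4: Applying the induction hypothesis.}
The bounds on $\rho$ give $\delta\lessapprox\delta_1\lessapprox\delta^{\epsilon/2}$. The first of these inequalities implies $\Delta/\delta_1\lessapprox\delta_1^{-\epsilon/2}$, and the second implies $\delta^{-\kappa}\lessapprox\delta_1^{-\epsilon/4}$. By \eqref{scale}, \eqref{inherit} and \eqref{Z},
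\[
J_\sigma^{\delta_1}(X_0)\lessapprox\max\{1,\Delta/\delta_1\}\,J_\sigma^\Delta(Z)\lessapprox\delta_1^{-3\epsilon/4},
\]
while $J_{s_j}^{\delta_1}(X_j)\lessapprox1$ for $3\le j\le n$, by \eqref{scale}. Because $\delta_1\lessapprox\delta^{\epsilon/2}$, for small $\delta$ all these energies are at most $\delta_1^{-\epsilon}$, and $\delta_1\le\epsilon$. The induction hypothesis, applied to $X_0,X_3,\dots,X_n$ at scale $\delta_1$, now gives
\[
|\E\,e(X_0X_3\cdots X_n/\delta_1)|\le\delta_1^\epsilon\lessapprox\delta^{\epsilon^2/2}.
\]
This contradicts \eqref{large}. Theorem \ref{mainJ} follows, and with it Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{Bo09} J.~Bourgain, \emph{Multilinear exponential sums in prime fields under optimal entropy condition on the sources}, Geom. Funct. Anal. \textbf{18} (2009), 1477--1502.

\bibitem{Bo10} J.~Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

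\bibitem{BG} J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$}, Invent. Math. \textbf{171} (2008), 83--121.

\bibitem{BGK} J.~Bourgain, A.~A.~Glibichuk and S.~V.~Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. (2) \textbf{73} (2006), 380--398.

\bibitem{BKT} J.~Bourgain, N.~Katz and T.~Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{EM} G.~A.~Edgar and C.~Miller, \emph{Borel subrings of the reals}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1121--1129.

\bibitem{Ga} P.~X.~Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

\bibitem{GK} A.~A.~Glibichuk and S.~V.~Konyagin, \emph{Additive properties of product sets in fields of prime order}, in Additive Combinatorics, CRM Proc. Lecture Notes \textbf{43}, Amer. Math. Soc., 2007, 279--286.

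\bibitem{GKZ} L.~Guth, N.~H.~Katz and J.~Zahl, \emph{On the discretized sum-product problem}, Int. Math. Res. Not. IMRN (2021), no.~13, 9769--9785.

\bibitem{Ka} R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{ORSW} W.~O'Regan, P.~Shmerkin and H.~Wang, \emph{Simple proofs of discretised projection theorems}, arXiv:2511.21656 (2025).

\bibitem{OdSS} T.~Orponen, N.~de Saxc\'e and P.~Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068 (2023).

\bibitem{OS23} T.~Orponen and P.~Shmerkin, \emph{On the Hausdorff dimension of Furstenberg sets and orthogonal projections in the plane}, Duke Math. J. \textbf{172} (2023), 3559--3632.

\bibitem{OS26} T.~Orponen and P.~Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, J. Amer. Math. Soc. \textbf{39} (2026), 857--913.

\bibitem{OSW} T.~Orponen, P.~Shmerkin and H.~Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. \textbf{34} (2024), 164--201.

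\bibitem{So} J.~Solymosi, \emph{Bounding multiplicative energy by the sumset}, Adv. Math. \textbf{222} (2009), 402--408.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge Studies in Advanced Mathematics \textbf{105}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
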